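# Subexponential time for elimination-type problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic $2^{o(n)}$-time algorithms for graph problems in which vertices are removed or filled one at a time. They cover:

- Maximum Induced Strongly Chordal Subgraph, for which Bliznets, Fomin, Pilipczuk and Villanger asked whether $2^n$ can be beaten;
- Maximum Induced $\Pi$-Subgraph for every class $\Pi$ defined by finitely many elimination rules, including chordal bipartite, brittle and $d$-degenerate graphs;
- Zero Forcing Set and Power Dominating Set.

The main tool is a new sparsification lemma for orderings under AND/OR precedence constraints. The sparse instances it produces are solved by a recent algorithm of Tan. Polynomial space suffices throughout.

## 1 Introduction

**Notation and definitions.** Let $G=(V,E)$ be a graph on $n$ vertices. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$, and $G[X]$ for the subgraph induced by $X$. Logarithms are binary, $[m]=\{1,\dots,m\}$, and
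$$\tau(n)=\frac{n(\log\log n)^{3.45}}{\sqrt{\log n}}=o(n).$$

For a graph class $\Pi$, **Maximum Induced $\Pi$-Subgraph** asks for a largest $X\subseteq V$ with $G[X]\in\Pi$. The *connected variant* also requires $G[X]$ to be connected.

A vertex $v$ is *simple* if the sets $N[a]$, $a\in N[v]$, form a chain under inclusion. By Farber's theorem [7], a graph is *strongly chordal* if and only if each of its nonempty induced subgraphs has a simple vertex.

More generally, an *elimination rule* is a finite set $\mathcal F$ of rooted graphs, each with at least two vertices. A vertex $v$ is *$\mathcal F$-free* in $G$ if no induced subgraph of $G$, rooted at $v$, is isomorphic to a member of $\mathcal F$. The class $\mathrm{El}(\mathcal F)$ consists of the graphs in which every nonempty induced subgraph has an $\mathcal F$-free vertex. Equivalently, these graphs have an *elimination ordering*: each vertex is $\mathcal F$-free in the subgraph induced by itself and the later vertices.

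Suppose that some vertices of $G$ are *filled*. A filled vertex with exactly one unfilled neighbour may *force* that neighbour to become filled. **Zero Forcing Set** asks for a smallest $S$ such that, starting from $S$, forces fill the whole graph. In **Power Dominating Set** the process starts from $\bigcup_{v\in S}N[v]$ instead.

**Our results.** Section 2 studies orderings of $m$ elements under *waiting conditions*, which have the form "some element of $A$ precedes $z$". Its main statement is Lemma 2.4. Any family of waiting conditions of bounded size is equivalent to a disjunction of $2^{O(m/\log m)}$ systems, each with only $m(\log m)^{O(1)}$ constraints.

Section 3 solves Maximum Induced $\Pi$-Subgraph and its connected variant in time $2^{O(\tau(n))}$ whenever $\Pi$ is a finite intersection of classes $\mathrm{El}(\mathcal F)$. Strongly chordal graphs are one such class. Section 4 obtains the same bound for Zero Forcing Set and Power Dominating Set.

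The sparsification lemmas and the reductions are proved in full. The running times use one external algorithm, stated as Theorem 2.1. It comes from a recent preprint of Tan [15] and rests on the refutation of the Exponential Time Hypothesis (ETH).

**Motivation and previous work.** Trying all vertex subsets solves Maximum Induced $\Pi$-Subgraph in time $O^*(2^n)$ for any polynomially recognizable $\Pi$. Finding the hereditary classes for which this can be improved is a long-standing problem [8]. Bounds of the form $(2-\varepsilon)^n$ were obtained for $d$-degenerate graphs by Pilipczuk and Pilipczuk [14], and for chordal and interval graphs by Bliznets, Fomin, Pilipczuk and Villanger [3].

The latter authors single out two classes for which they know nothing faster than $2^n$: strongly chordal graphs and perfect graphs. Their method accommodates finitely many additional forbidden subgraphs, whereas strongly chordal graphs exclude the infinite family of suns. They also ask about connected chordal subgraphs. We settle the strongly chordal case with a subexponential bound, and our theorem covers the connected variants as well. It does not cover perfect graphs.

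Zero forcing was introduced in [1] to bound the minimum rank of a graph, and exact methods for it are studied in [4]. Binkele-Raible and Fernau [2] solve Power Dominating Set in time $O(1.7548^n)$. We know of no earlier subexponential algorithm for either problem on general graphs.

ETH was refuted in 2026 [5, 13]; see Gaspers [9] for a short proof. These algorithms do not directly handle orderings, whose natural encoding takes $\Theta(n\log n)$ bits. Building on work of Tandon, Tan [15] overcame this obstacle and obtained subexponential algorithms for Bandwidth, Pathwidth and Interval Completion. Connected and acyclic sets are treated in [17].

Tan's theorem is the closest earlier result. It permits arbitrarily many plain precedence constraints, but only a near-linear number of other constraints. The rule for strongly chordal graphs can produce $\Theta(n^5)$ *disjunctive* constraints, and these are what we have to remove. Such constraints come from scheduling, where they are called AND/OR precedence constraints [12].

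Two ingredients of our proof are borrowed. Lemma 2.2 adapts Tan's treatment of heavy elements, and Lemma 2.3 is a version of the sunflower branching of Impagliazzo, Paturi and Zane [11]. The new step, Lemma 2.4, runs this branching along an ordering that is not known in advance.

## 2 AND/OR Ordering

### 2.1 Sparse Ordering

Let $U$ be a set of $m$ elements and put $L=\lceil\log(m+2)\rceil$. An *ordering* is a bijection $\pi\colon U\to[m]$. For $A\subseteq U$ we write
$$\pi(A)=\min_{a\in A}\pi(a),\qquad \pi(\emptyset)=\infty.$$

Fix a constant $c$. A *local constraint* mentions at most $c$ elements and at most $c$ fixed positions. Its truth depends only on how the positions of these elements compare with each other and with the fixed positions. An instance of **Sparse Ordering** consists of $U$ and at most $mL^c$ local constraints. The task is to find an ordering satisfying them, or to report that none exists.

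**Theorem 2.1** (Tan [15, Theorem 2]). *For every fixed $c$, Sparse Ordering can be solved deterministically in time $2^{O(\tau(m))}$ and polynomial space.*

This is Tan's theorem for a one-letter alphabet and no additional precedence constraints. We have rounded the exponent of $\log\log m$ up from $3.4404\ldots$ to $3.45$.

A *waiting condition* is a pair $(z,A)$ with $z\in U$ and $A\subseteq U\setminus\{z\}$. It holds if $\pi(A)<\pi(z)$, and we say that $z$ *waits for* $A$. Fix another constant $r$. An instance of **AND/OR Ordering** is an instance of Sparse Ordering together with

- any number of *short* waiting conditions, which have $|A|\le r$, and
- at most $m$ *long* waiting conditions, in which $A$ is arbitrary.

Hidden constants below may depend on $c$ and $r$.

### 2.2 Long conditions

We begin with the easier of the two kinds.

**Lemma 2.2.** *Given sets $A_1,\dots,A_\ell\subseteq U$ with $\ell\le m$, one can list, in time $2^{O(m/L)}$ and polynomial space, sequences $(A'_1,\dots,A'_\ell)$ with $A'_i\subseteq A_i$ and $|A'_i|\le L^4$, with the following property. For every ordering $\pi$, some listed sequence has $\pi(A'_i)=\pi(A_i)$ for all $i$.*

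*Proof.* Initially every index is *unsettled*. An element is *heavy* if it lies in more than $L^2$ sets $A_i$ with $i$ unsettled, and *light* otherwise. Proceed as follows.

1. While there is a heavy element, guess a heavy element $x$. For every unsettled $i$ with $x\in A_i$, let $A'_i$ consist of $x$ and the light elements of $A_i$. Then settle all these indices.
2. Put $A'_i=A_i$ for the remaining indices.
3. Replace each $A'_i$ with more than $L^4$ elements by one guessed element of it.

Step 1 makes at most $m/L^2$ guesses. When an element first becomes light, it lies in at most $L^2$ unsettled sets, and only these can ever receive it as a light element. Hence $\sum_i|A'_i|\le \ell+mL^2\le 2mL^2$ after Step 2, and Step 3 makes at most $2m/L^2$ guesses. Each guess takes $O(L)$ bits, so there are $2^{O(m/L)}$ outcomes.

Given $\pi$, always guess the candidate that comes first in $\pi$. When $i$ is settled in Step 1, the first element of $A_i$ is either light or equal to $x$, so it is retained. Steps 2 and 3 retain it too. ∎

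### 2.3 Learning sets

To handle short conditions we sweep through the positions from left to right. Along the way we collect sets $S$ known to satisfy $\pi(S)<t$, where $t$ is the current position. Such a fact stays true as $t$ grows. This subsection shows how to keep the collection small.

For $p=1,\dots,r$ define recursively
$$\Delta_p=\prod_{q<p}(qD_q),\qquad \beta_p=\prod_{q\le p}(\Delta_q+2),\qquad D_p=\beta_pL^2 .$$
Here $\Delta_p$ and $\beta_p$ depend only on $D_1,\dots,D_{p-1}$. All these numbers are $L^{O(1)}$.

Let $\mathcal P$ be a family of $q$-element sets, where $1\le q\le r$. Scan it in a fixed order, keep each set that is disjoint from those already kept, and stop once $D_q$ sets have been kept. There are two outcomes.

- If $D_q$ sets are kept, they form the *batch* of $\mathcal P$.
- Otherwise the union of the kept sets has fewer than $qD_q$ elements and meets every member of $\mathcal P$. We call it the *cover* of $\mathcal P$.

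For a family $\mathcal A$ and a set $S$ put
$$\mathcal A[S,q]=\{A\setminus S:\ A\in\mathcal A,\ S\subseteq A,\ |A\setminus S|=q\}.$$

We maintain a growing family of *learned* sets, initially empty. A set is *open* if it contains no learned set. A learned set is *minimal* if none of its proper subsets is learned, and $\mathcal M$ denotes the current family of minimal sets. A pair $(S,q)$ with $S\ne\emptyset$ is *crowded* if $\mathcal M[S,q]$ has a batch. Its *level* is $|S|+q$.

The procedure $\mathrm{Learn}(\mathcal B)$ takes a batch $\mathcal B$ of open sets and does the following.

1. Learn all sets of $\mathcal B$.
2. While there is a crowded pair, take a pair $(S,q)$ of smallest level, breaking ties in a fixed way. Either learn $S$ (an *ordinary* step), or learn all sets in the batch of $\mathcal M[S,q]$ (an *exceptional* step).

The choice between the two kinds of step will be guessed.

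**Lemma 2.3.** *Over any sequence of calls to $\mathrm{Learn}$, with any choices, at most $\beta_r m$ sets are learned. The number of calls plus the number of exceptional steps is at most $rm/L^2$.*

*Proof.* Every set learned in Step 2 is a nonempty proper subset of a minimal set, so it is open just beforehand. The same holds in Step 1 by assumption. Sets learned together are disjoint. Thus no set is learned twice, and each set is minimal when it is learned.

Fix $p\le r$. We claim that at all times every element lies in at most $\Delta_p+1$ minimal sets of size $p$.

Consider a moment when sets of size $p$ are about to be learned. No pair of level $p$ is crowded at this moment. Indeed, before Step 1 no pair is crowded at all, and in Step 2 the chosen pair has level greater than $p$ and has the smallest level among crowded pairs.

It follows by induction on $q=0,\dots,p-1$ that every set $S$ of size $p-q$ lies in at most $\prod_{i\le q}(iD_i)$ minimal sets of size $p$. For $q=0$ this is clear. For $q\ge1$ the family $\mathcal M[S,q]$ has a cover, and each of the sets being counted contains $S\cup\{w\}$ for one of the fewer than $qD_q$ elements $w$ of that cover.

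Taking $q=p-1$, each element lies in at most $\Delta_p$ minimal sets of size $p$. The new sets are disjoint, so they raise this number by at most one. Learning sets of other sizes cannot raise it. This proves the claim.

Let $a_p$ be the number of learned sets of size $p$. By the claim, at most $(\Delta_p+1)m$ of them are minimal at the end. Each of the others stopped being minimal when a smaller set was learned, and one smaller set affects at most $\Delta_p+1$ of them. Therefore
$$a_p\le(\Delta_p+1)(m+a_1+\dots+a_{p-1}),$$
and induction gives $m+a_1+\dots+a_p\le\beta_pm$.

Finally, each call and each exceptional step learns $D_p$ sets of one size $p$. For each $p$ this happens at most $\beta_pm/D_p=m/L^2$ times. ∎

### 2.4 Short conditions

**Lemma 2.4** (sparsification). *Let $\mathcal W$ be a family of waiting conditions $(z,A)$ with $|A|\le r$. In time $2^{O(m/L)}$ and polynomial space one can list systems of $mL^{O(1)}$ local constraints such that an ordering satisfies $\mathcal W$ if and only if it satisfies at least one listed system. Each constraint mentions at most $r+1$ elements and at most two fixed positions.*

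The idea is to replace the conditions of each element by a few stronger ones, called guards. The unknown ordering may violate some guards, but the first violation supplies a whole batch to learn. By Lemma 2.3 this happens so rarely that we can guess every occurrence.

*Proof.* Let $\mathcal W_z=\{A:(z,A)\in\mathcal W\}$, and let $\mathcal O_z$ consist of the currently open members of $\mathcal W_z$. The family $\mathcal O_z$ only shrinks.

*Guards.* Each element $z$ has a collection of sets called its *guards*, initially just $\emptyset$. A guard $S$ of $z$ is *stable* if $S\in\mathcal W_z$, or if $\mathcal O_z[S,q]$ has a batch for some $q\in[r]$.

To *refine* an unstable guard $S$, let $W$ be the union of the covers of $\mathcal O_z[S,1],\dots,\mathcal O_z[S,r]$. Replace $S$ by the guards $S\cup\{w\}$, $w\in W$. If $W$ is empty, then $S$ simply disappears. We maintain the invariant
$$\text{every } A\in\mathcal O_z \text{ contains a guard of } z. \tag{1}$$
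Refinement preserves (1): if $A\in\mathcal O_z$ contains the unstable guard $S$, then $A\ne S$, so $A\setminus S$ meets $W$.

Every nonempty guard of $z$ is a subset of a member of $\mathcal W_z$. It therefore has at most $r$ elements and does not contain $z$. The guards ever created for $z$ form a tree of depth at most $r$, in which each node has at most $\sum_q qD_q$ children. So there are $L^{O(1)}$ of them. Equal sets at different nodes of the tree count as different guards.

*The algorithm.* Start with $t=1$ and no learned sets.

1. Refine unstable guards, in a fixed order, until all guards are stable.
2. Either stop, or guess a position $t'\ge t$, an element $z$, and a guard $S\notin\mathcal W_z$ of $z$.
3. Set $t=t'$. As $S$ is stable, $\mathcal O_z[S,q]$ has a batch for some $q$. Call $\mathrm{Learn}$ on the batch with the smallest such $q$, and return to Step 1.

The sets passed to $\mathrm{Learn}$ are subsets of open sets, so they are open and Lemma 2.3 applies.

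Let $1=t_0\le t_1\le\dots\le t_e$ be the successive values of $t$, and put $t_{e+1}=m+1$. *Phase $j$* is the state at the end of Step 1 after exactly $j$ calls to $\mathrm{Learn}$. A guard is present in a consecutive, possibly empty, range of phases. When the run stops, it outputs these constraints:

- **(a)** for each set $S$ learned in the $j$-th call: $\pi(S)<t_j$;
- **(b)** for each guard $S$ of $z$ that is present exactly in phases $a,\dots,b$: if $t_a\le\pi(z)<t_{b+1}$, then $\pi(S)<\pi(z)$.

These are $mL^{O(1)}$ local constraints of the required form.

*Number of runs.* A run is determined by the triples $(t',z,S)$ and by the indices of the exceptional steps, among the at most $\beta_rm$ steps of $\mathrm{Learn}$. By Lemma 2.3 this amounts to at most $rm/L^2$ items, each of $O(L)$ bits. We enumerate all $2^{O(m/L)}$ descriptions, discard those that do not describe a run, and simulate each of the others in polynomial time.

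*Soundness.* Suppose that $\pi$ satisfies the output of some run, and let $(z,A)\in\mathcal W$. Choose $j$ with $t_j\le\pi(z)<t_{j+1}$. If $A$ is not open in phase $j$, it contains a set learned in one of the first $j$ calls, and (a) gives $\pi(A)<t_j\le\pi(z)$. If $A$ is open, then by (1) it contains a guard of $z$ present in phase $j$, and (b) gives $\pi(A)<\pi(z)$.

*Completeness.* Suppose that $\pi$ satisfies $\mathcal W$. We choose the guesses so that every learned set $P$ satisfies $\pi(P)<t$ when it is learned. This gives (a).

In Step 2, consider the elements $z$ with $\pi(z)\ge t$ that have a guard $S$ with $\pi(S)>\pi(z)$. If there is none, stop. Otherwise take the first such $z$ in $\pi$, together with such a guard $S$, and put $t'=\pi(z)$. Since $\pi$ satisfies $\mathcal W$, we have $S\notin\mathcal W_z$, so this guess is allowed. For every $P$ in the batch used in Step 3 we have $S\cup P\in\mathcal W_z$, and hence
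$$\pi(S\cup P)<t'<\pi(S).$$
Thus $\pi(P)<t'$, as required.

Inside $\mathrm{Learn}$, for a crowded pair $(S,q)$, make an ordinary step if $\pi(S)<t$ and an exceptional step otherwise. In the second case each $P$ in the batch has $S\cup P$ already learned. So $\pi(S\cup P)<t\le\pi(S)$, and again $\pi(P)<t$.

It remains to check (b). By the choice made in Step 2, no element $z$ with $t_j\le\pi(z)<t_{j+1}$ has a guard $S$ in phase $j$ with $\pi(S)>\pi(z)$. Equality is impossible because $z\notin S$. Hence (b) holds. ∎

### 2.5 From Sparse Ordering to AND/OR Ordering

The two sparsification lemmas now combine as follows.

**Theorem 2.5.** *For fixed $c$ and $r$, AND/OR Ordering can be solved deterministically in time $2^{O(\tau(m))}$ and polynomial space.*

*Proof.* Let $(z_i,A_i)$, $i\in[\ell]$, be the long conditions. We iterate over all combinations of

1. a system given by Lemma 2.4 for the short conditions;
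2. a sequence $(A'_1,\dots,A'_\ell)$ given by Lemma 2.2, where we number the elements of $A'_i$ as $a_{i,1},a_{i,2},\dots$;
3. a partition of $\{m+1,\dots,m+\ell\}$ into consecutive, possibly empty, intervals $I_1,\dots,I_{L^4}$.

There are $2^{O(L^5)}$ such partitions, and hence $2^{O(m/L)}$ combinations.

For each combination we build a Sparse Ordering instance on $U$ and $\ell$ new elements $y_1,\dots,y_\ell$. It contains the original local constraints, the chosen system, and the constraints $\pi(u)\le m$ for $u\in U$. For all $i\in[\ell]$ and $j\in[L^4]$ it also contains the local constraint
$$\text{if }\pi(y_i)\in I_j,\text{ then } j\le|A'_i|\text{ and }\pi(a_{i,j})<\pi(z_i).$$

A solution of this instance restricts to an ordering of $U$. That ordering satisfies the short conditions by Lemma 2.4. It satisfies the long conditions because each $y_i$ lies in some $I_j$.

Conversely, let $\pi$ solve the original instance. Choose a system that $\pi$ satisfies and a sequence with $\pi(A'_i)=\pi(A_i)$ for all $i$. For each $i$ pick $j(i)$ with $\pi(a_{i,j(i)})<\pi(z_i)$. Take the partition with $|I_j|=|\{i:j(i)=j\}|$, and place each $y_i$ in $I_{j(i)}$. This solves the corresponding sparse instance.

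Each instance has at most $2m$ elements and $mL^{O(1)}$ local constraints. We generate the instances one at a time and apply Theorem 2.1 to each. ∎

## 3 Maximum Induced $\Pi$-Subgraph

### 3.1 Reduction to AND/OR Ordering

Fix elimination rules $\mathcal F_1,\dots,\mathcal F_h$ and let $\Pi=\bigcap_s\mathrm{El}(\mathcal F_s)$. Call $B\subseteq V\setminus\{v\}$ an *$s$-obstacle* of $v$ if $G[B\cup\{v\}]$, rooted at $v$, is isomorphic to a member of $\mathcal F_s$. Obstacles are nonempty and have bounded size, so they can be listed in polynomial time.

Fix $k\in[n]$. For each $s\in[h]$ we create a *block* of $2n$ elements $v_s,v'_s$, $v\in V$, and put $o_s=2n(s-1)$. We call $v$ *kept in block $s$* if $\pi(v_s)>o_s+n-k$. The constraints are:

1. the elements of block $s$ lie in positions $o_s+1,\dots,o_s+2n$;
2. $\pi(v'_s)>o_s+n-k$ for every $v$;
3. $v$ is kept in block $s$ if and only if it is kept in block 1;
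4. if $v$ is kept, then $\pi(v'_s)<\pi(v_s)$;
5. $v'_s$ waits for $\{b_s:b\in B\}$, for every $s$-obstacle $B$ of $v$.

Items 1–4 give $O(n)$ local constraints, and item 5 gives short conditions.

**Lemma 3.1.** *A set $X\subseteq V$ is the set of kept vertices of some solution if and only if $|X|=k$ and $G[X]\in\Pi$.*

*Proof.* Take a solution. By items 1 and 2, the first $n-k$ positions of each block hold unprimed elements. So exactly $k$ vertices are kept, and by item 3 they form the same set $X$ in every block.

Order $X$ according to the positions of the elements $v_s$. Let $v\in X$, and let $B\subseteq X$ be an $s$-obstacle of $v$. By items 4 and 5, some $b\in B$ has $\pi(b_s)<\pi(v'_s)<\pi(v_s)$. Thus no $s$-obstacle of $v$ lies among the later vertices of $X$, and we have an elimination ordering for $\mathcal F_s$.

Conversely, let $|X|=k$ and $G[X]\in\Pi$. Arrange block $s$ in three parts:

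- the elements $v_s$ with $v\notin X$;
- the pairs $v'_s,v_s$ with $v\in X$, following an elimination ordering of $G[X]$ for $\mathcal F_s$;
- the elements $v'_s$ with $v\notin X$.

Items 1–4 hold. Item 5 holds for $v\notin X$, because $v'_s$ follows all unprimed elements of the block. For $v\in X$, each $s$-obstacle of $v$ contains a vertex $b$ that is outside $X$ or is eliminated before $v$. In both cases $b_s$ precedes $v'_s$. ∎

**Theorem 3.2.** *Let $\Pi$ be a finite intersection of classes $\mathrm{El}(\mathcal F)$. Maximum Induced $\Pi$-Subgraph and its connected variant can be solved deterministically in time $2^{O(\tau(n))}$ and polynomial space.*

*Proof.* Try all $k$, and apply Lemma 3.1 and Theorem 2.5 with $m=2hn$.

For the connected variant, also try every vertex $\rho$ as a root. Append one more block, consisting of elements $v_0$, $v\in V$, and a marker $\mu$. Local constraints fix $\mu$ at the $(k+1)$-st position of this block, require $\rho$ to be kept, and require that $v_0$ precede $\mu$ exactly when $v$ is kept. For each $v\ne\rho$ add the long condition that $v_0$ waits for $\{u_0:u\in N(v)\}\cup\{\mu\}$.

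In a solution, every kept vertex other than $\rho$ has an earlier kept neighbour. Following such neighbours leads to $\rho$, so $G[X]$ is connected. Conversely, if $G[X]$ is connected and $\rho\in X$, list $X$ in breadth-first order from $\rho$, then $\mu$, then the remaining vertices. ∎

### 3.2 Strongly chordal graphs and other classes

**Corollary 3.3.** *A maximum induced strongly chordal subgraph of an $n$-vertex graph can be found deterministically in time $2^{O(\tau(n))}=2^{o(n)}$ and polynomial space.*

*Proof.* Let $\mathcal F$ consist of the rooted graphs on at most five vertices whose root is not simple. A simple vertex stays simple in every induced subgraph containing it, so it is $\mathcal F$-free.

If $v$ is not simple, there are $a,b\in N[v]$, $x\in N[a]\setminus N[b]$ and $y\in N[b]\setminus N[a]$. Then $v$ is not simple in $G[\{v,a,b,x,y\}]$, so it is not $\mathcal F$-free. By Farber's theorem, $\mathrm{El}(\mathcal F)$ is the class of strongly chordal graphs, and Theorem 3.2 applies. ∎

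The proof uses only two facts: the vertex property passes to induced subgraphs, and its failure is witnessed by boundedly many other vertices. Theorem 3.2 therefore also covers the following classes.

| Class | Every nonempty induced subgraph has a vertex $v$ such that | Witness size |
|---|---|---|
| chordal [6] | $N(v)$ is a clique | $2$ |
| chordal bipartite [16] | $N(v)$ is independent and the sets $N(a)$, $a\in N(v)$, form a chain | $\le4$ |
| brittle [10] | $v$ is an end of no induced $P_4$, or an inner vertex of no induced $P_4$ | $\le6$ |
| $d$-degenerate, $d$ fixed | $v$ has degree at most $d$ | $d+1$ |

One may also forbid finitely many induced subgraphs, by adding a rule that contains each of them with every choice of root.

## 4 Zero Forcing Set

Here short and long conditions act on the same ordering. Fix $k\in[n]$. For each vertex $v$ we create three elements: $s_v$ (selecting $v$), $v$ itself (filling $v$), and $v^*$ (allowing $v$ to force). Local constraints place all elements $v$ and $v^*$ in positions $k+1,\dots,k+2n$. The elements $s_v$ then occupy the first $k$ and the last $n-k$ positions. The waiting conditions are:

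1. $u^*$ waits for $\{u\}$;
2. $u^*$ waits for $\{a,b\}$, for all distinct $a,b\in N(u)$;
3. $v$ waits for $\{s_v\}\cup\{u^*:u\in N(v)\}$.

The first two kinds are short, and there are $n$ conditions of the third kind.

**Lemma 4.1.** *This instance has a solution if and only if $G$ has a zero forcing set of size $k$.*

*Proof.* Given a solution, let $S=\{v:\pi(s_v)\le k\}$. Perform forces from $S$ for as long as possible, and let $C$ be the final filled set. Suppose that $C\ne V$, and let $v$ be the first vertex in $\pi$ outside $C$.

As $v\notin S$, the element $s_v$ follows $v$. By condition 3, some $u\in N(v)$ has $\pi(u^*)<\pi(v)$. By condition 1, $u$ precedes $u^*$. By condition 2, applied to the pairs $\{v,a\}$, every neighbour $a\ne v$ of $u$ precedes $u^*$ too. All these vertices are in $C$, by the choice of $v$. So $u$ can still force $v$, a contradiction.

Conversely, let $|S|=k$, and let the forces $u_1\to v_1,\dots,u_p\to v_p$ fill the graph from $S$. No vertex forces twice. List the elements $s_v$ with $v\in S$, then the initially filled vertices, then $u_1^*,v_1,\dots,u_p^*,v_p$, then the remaining starred elements, and finally the remaining elements $s_v$. Each $u_i^*$ follows $u_i$ and all neighbours of $u_i$ other than $v_i$. The remaining starred elements follow all vertices. Each vertex $v$ follows either $s_v$ or the starred element of the vertex that forces it. So all conditions hold. ∎

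For Power Dominating Set, replace $\{s_v\}$ in condition 3 by $\{s_u:u\in N[v]\}$. The same proof applies, with $\bigcup_{v\in S}N[v]$ as the initially filled set. Trying all $k$ and using Theorem 2.5 with $m=3n$ and $r=2$ gives our last result.

**Theorem 4.2.** *Zero Forcing Set and Power Dominating Set can be solved deterministically in time $2^{O(\tau(n))}$ and polynomial space.*
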